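\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\let\epsilon=\varepsilon
\newcommand{\Tabs}{T_{\mathrm{A}}}
\newcommand{\rc}{r_{\mathrm{c}}}
\newcommand{\lc}{\lambda_{\mathrm{c}}}
\newcommand{\DD}{\mathcal{D}_\Delta}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\reptitle}{}
\newtheorem*{repinner}{\reptitle}
\newenvironment{reptheorem}[1]
  {\renewcommand{\reptitle}{Theorem~\ref{#1}}\begin{repinner}}{\end{repinner}}

\title{A Sharp Computational Threshold for the Moran Process\\ on Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On undirected graphs, the Moran process with mutant fitness $r>1$ absorbs in
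polynomial time, so its fixation probability can be estimated by simulation.
On directed graphs, absorption can take exponential time. We determine exactly
when simulation succeeds on digraphs of bounded degree, and we show that
otherwise no efficient algorithm can replace it. For every $\Delta\geq 2$ there
is a critical fitness $\rc(\Delta)$ with the following properties. If
$r\geq\rc(\Delta)$, the expected absorption time is polynomial on all strongly
connected digraphs with in- and out-degrees at most~$\Delta$, and the fixation
probability has an FPRAS. If $1<r<\rc(\Delta)$, the expected absorption time on
such digraphs with $n$ vertices can be $2^{\Omega(n)}$, and it is NP-hard to
distinguish fixation probability at least $1-1/r-\epsilon$ from fixation
probability at most $n^{-1+\epsilon}$. The threshold lies between
$\lc\Delta(\Delta-1)$ and $\lc\Delta^2$, where $\lc$ is the critical value of
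the one-sided contact process. Along the way we prove that, on every strongly
connected digraph, the absorption time is polynomially related to the time that
the mutants need either to reach a given vertex or to die out.
\end{abstract}

\section{Introduction}

The Moran process on a graph~\cite{Moran,LHN} describes a new mutation competing
with an established type in a structured population. Each vertex holds either a
\emph{mutant}, of fitness~$r$, or a \emph{resident}, of fitness~$1$. In one
step, a vertex is picked with probability proportional to its fitness and copies
its type to a uniformly random out-neighbour. Initially there is one mutant, at
a uniformly random vertex. If the graph~$G$ is strongly connected, the mutants
eventually occupy every vertex (\emph{fixation}) or none (\emph{extinction}).
The number of steps that this takes is the \emph{absorption time}, and the
probability of the first outcome is the \emph{fixation probability}~$f_{G,r}$.

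The fixation probability is defined by a linear system of exponential size, so
in practice it is estimated by running the process. D\'{\i}az, Goldberg,
Mertzios, Richerby, Serna and Spirakis~\cite{DGMRSS} justified this for
undirected graphs. They bounded the expected absorption time by a polynomial and
obtained a fully polynomial randomised approximation scheme (FPRAS). D\'{\i}az,
Goldberg, Richerby and Serna~\cite{DGRS} then asked how far this extends to
digraphs. They proved a polynomial bound for regular digraphs but also found,
for each $r>1$, digraphs on which absorption takes exponential time.

Their work raises two questions. The first is where the boundary between fast
and slow absorption lies. The second is whether slow absorption defeats only
simulation, or whether the fixation probability is itself hard to approximate.

\subsection{Our contributions}

We answer both questions for every degree bound and every fitness $r>1$. Let
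$\DD$ be the class of strongly connected digraphs in which all in-degrees and
out-degrees are at most~$\Delta$. We identify a number $\rc(\Delta)$ such that,
assuming $\mathrm{NP}\neq\mathrm{RP}$, the following are equivalent for rational
$r>1$:
\begin{itemize}
\item $r\geq\rc(\Delta)$;
\item the expected absorption time is polynomially bounded on $\DD$;
\item the fixation probability has an FPRAS on $\DD$.
\end{itemize}
Throughout, $r>1$ and $\Delta\geq2$ are fixed, $n$ is the number of vertices,
and constants in asymptotic notation may depend on $r$ and~$\Delta$.

\subsubsection{The critical fitness}

Consider a directed path whose vertices have prescribed out-degrees. Suppose
that each of them also has $\Delta-1$ in-neighbours off the path, which have
out-degree~$1$ and are permanently resident. Put a mutant on the first vertex
and count the mutant offspring sent along a designated out-edge of the last
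vertex. We define $\rc(\Delta)$ to be the supremum of the fitnesses at which the
expected count is less than~$1$ for some such path.
Section~\ref{sec:critical} gives the formal definition.

The value of $\rc(\Delta)$ is governed by a classical constant. In the
\emph{one-sided contact process} on~$\mathbb{Z}$, each infected site infects its
right-hand neighbour at rate~$\lambda$ and recovers at rate~$1$. Let $\lc$ be
the infimum of the values of~$\lambda$ for which an infection started at one
site survives forever with positive probability.

\newcommand{\THMlocation}{For every $\Delta\geq2$, we have
$\lc\Delta(\Delta-1)\leq\rc(\Delta)\leq\lc\Delta^2$.}
\begin{theorem}\label{thm:location}\THMlocation\end{theorem}

Comparison with a branching process gives $\lc\geq1$, and Holley and
Liggett~\cite{HL} proved that $\lc\leq4$. Numerical work puts $\lc$ near
$3.3$~\cite{TIK}.

\subsubsection{Fast absorption}

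Write $\Tabs(G)$ for the maximum, over all initial sets of mutants, of the
expected absorption time on~$G$. The next theorem includes the critical point
itself.

\newcommand{\THMfast}{Suppose that $r\geq\rc(\Delta)$. If $G\in\DD$ has
diameter~$D$, then $\Tabs(G)=O(n^2D^4\log n)$. If $r$ is also rational, there is
an FPRAS for $f_{G,r}$ on~$\DD$.}
\begin{theorem}\label{thm:fast}\THMfast\end{theorem}

The definition of $\rc(\Delta)$ only tells us that mutants can reach each
\emph{single} vertex, whereas fixation needs them at all vertices at once. It is
conceivable that the two types could chase each other around a digraph for a
very long time. We rule this out on all strongly connected digraphs, whatever
their degrees. Let $H(G)$ be the maximum, over initial sets and vertices~$v$, of
the expected number of steps until either $v$ is a mutant or the mutants are
extinct.

\newcommand{\THMhit}{For every $r>1$ and every strongly connected digraph~$G$,
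we have $H(G)\leq\Tabs(G)=O(H(G)^4\log n)$. The implied constant depends only
on~$r$.}
\begin{theorem}\label{thm:hit}\THMhit\end{theorem}

Both theorems are proved in Section~\ref{sec:above}. We condition on a line of
potential ancestors of one individual and treat that line as a moving target,
which the mutants get many chances to hit. We have not tried to optimise the
exponents.

\subsubsection{Slow absorption and hardness}

Both conclusions of Theorem~\ref{thm:fast} fail as soon as $r$ drops below the
threshold.

\newcommand{\THMslow}{Suppose that $1<r<\rc(\Delta)$. There is an infinite
family of digraphs in~$\DD$ on which the expected absorption time, starting from
one uniformly random mutant, is $2^{\Omega(n)}$.}
\begin{theorem}\label{thm:slow}\THMslow\end{theorem}

\newcommand{\THMhard}{Suppose that $1<r<\rc(\Delta)$ and $0<\epsilon<1-1/r$.
Given $G\in\DD$, it is NP-hard to distinguish the case
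$f_{G,r}\geq1-1/r-\epsilon$ from the case $f_{G,r}\leq n^{-1+\epsilon}$. In
particular, there is no FPRAS for $f_{G,r}$ on~$\DD$ unless
$\mathrm{NP}=\mathrm{RP}$.}
\begin{theorem}\label{thm:hard}\THMhard\end{theorem}

A large complete graph has fixation probability close to $1-1/r$, and every
strongly connected digraph has fixation probability at least~$1/n$. So it is
hard to tell a population in which selection works as well as in a well-mixed
one from a population in which selection is almost completely suppressed. By
Theorem~\ref{thm:location}, this holds for every $r>1$ with degrees
$O(\sqrt r\,)$, and for $1<r<2\lc$ it holds with degrees at most~$2$.

The proofs are in Section~\ref{sec:below}. Below the threshold, some paths
transmit mutants with exponentially small probability. We use such a path to
build a \emph{latch}, a subgraph that retains either type for a long time. Given
an instance of Set Cover, we create one latch for each element. Any one mutant
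latch keeps the others supplied with mutants, so extinction requires all of them
to turn resident at about the same time. This needs a rare event at each set of
some cover. The mutants' lifetime is therefore exponential in the size of the
smallest cover. One further latch acts as a timer, and the mutants fix if they
outlive it.

\subsection{Previous work}

For undirected graphs, the algorithm of~\cite{DGMRSS} was made faster by
Chatterjee, Ibsen-Jensen and Nowak~\cite{CIN} and by Goldberg, Lapinskas and
Richerby~\cite{GLR}. The latter also reduced the bound on absorption time to
$n^{3+o(1)}$.

Apart from~\cite{DGRS}, the work closest to ours is that of Brewster, Nowak and
Tkadlec~\cite{BNT}. They prove polynomial absorption time in three settings: on
all digraphs when $r\geq n^2$; on Eulerian digraphs when $r$ exceeds the ratio
of the largest degree to the smallest by a constant factor; and on digraphs in
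which a neutral mutant fixes with inverse-polynomial probability from every
vertex. None of these covers all of~$\DD$ for a constant~$r$. Ibsen-Jensen,
Chatterjee and Nowak~\cite{ICN} proved hardness results for richer models, in
which reproduction depends on the types of an individual's neighbours. Their
results do not apply to constant fitness.

Our dichotomy has the same form as the one for the hard-core model, where the
limit of efficient approximation is the uniqueness threshold on the regular
tree~\cite{Weitz,Sly,SlySun,GSV}. Here the relevant phase transition is instead
that of a one-dimensional growth process.

We use several ideas from earlier work. A path on which residents push the
mutants back is the source of slow absorption in~\cite{DGRS}, and that paper
also compares Moran processes in continuous time. The graphical representation
is due to Harris~\cite{Harris}, and tracing potential ancestors through it is
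the idea behind the ancestral selection graph of Krone and Neuhauser~\cite{KN}.
Locating a critical point by asking whether an expectation in a finite region
falls below~$1$ is a method from percolation theory, due to
Hammersley~\cite{Hammersley} and developed by Duminil-Copin and
Tassion~\cite{DCT}.

\section{Preliminaries}

Digraphs $G=(V,E)$ are unweighted, have no loops or parallel edges, and have
$n\geq2$ vertices. We write $d^+(u)$ for the out-degree of~$u$ and $[m]$ for
$\{1,\dots,m\}$. Since $f_{G,1}=1/n$~\cite{DGMRSS} and $f_{G,r}$ is
non-decreasing in~$r$~\cite{DGRS}, we have $f_{G,r}\geq1/n$.

We work in continuous time. Each edge $(u,v)$ carries two Poisson processes of
arrows from $u$ to~$v$: \emph{plain} arrows at rate $1/d^+(u)$ and
\emph{selective} arrows at rate $(r-1)/d^+(u)$. All these processes are
independent. At a plain arrow, $v$ takes the type of~$u$. At a selective arrow,
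$v$ becomes a mutant if $u$ is one, and otherwise nothing happens. Let $Y_t$ be
the set of mutants at time~$t$, and let $\Pr_S$ denote probability when $Y_0=S$.

The plain arrows, together with the selective arrows that leave mutants, are the
steps of the discrete Moran process. They occur at a total rate between $n$
and~$rn$. Hence, for any stopping time~$\tau$,
\begin{equation}\label{eq:clock}
 n\,E[\tau]\;\leq\;E[\text{number of steps up to time }\tau]\;\leq\;rn\,E[\tau].
\end{equation}

An \emph{open path} moves forwards in time. It may follow any arrow that leaves
its current vertex, and it may wait at a vertex provided that no plain arrow
points into that vertex meanwhile. Then $v\in Y_t$ if and only if there is an
open path from $Y_0\times\{0\}$ to $(v,t)$.

To \emph{freeze} a vertex is to delete all arrows into it. The frozen process
agrees with the original one until the vertex changes type in the original.

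\section{The critical fitness}\label{sec:critical}

Let $w=w_1\dots w_s$ be a non-empty word over the alphabet~$[\Delta]$. The
\emph{channel} of~$w$ has sites $1,\dots,s$ and an exit, numbered $s+1$. From
site~$i$ to $i+1$ there are plain arrows at rate $1/w_i$ and selective arrows at
rate $(r-1)/w_i$. Each site also receives \emph{resets} at rate $\Delta-1$, and
an open path may not wait at a site through a reset. A site~$i$ is
\emph{occupied} at time~$t$ if there is an open path from $(1,0)$ to $(i,t)$.
Let
\[
 \phi_r(w)=\frac{r}{w_s}\int_0^\infty\Pr(\text{site $s$ is occupied at time $t$})\,dt
\]
be the expected number of arrows into the exit that leave an occupied site. The
occupied sites form a finite Markov chain that is absorbed at the empty set, so
$\phi_r(w)$ is finite and continuous in~$r$. It is non-decreasing in~$r$ because
adding selective arrows destroys no open path. Define
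\[
 \rc(\Delta)=\sup\{r\geq1\mid\phi_r(w)<1\text{ for some word }w\}.
\]

\begin{lemma}\label{lem:decay}
Suppose that $\phi_r(w)<1$. There is a $\gamma>0$ such that every block~$w'$ of
$s$ consecutive letters of the periodic word $www\cdots$ satisfies
$\phi_r(w')=O(e^{-\gamma s})$.
\end{lemma}
\begin{proof}
We claim that $\phi_r(xy)\leq\phi_r(x)\phi_r(y)$ for all words $x$ and~$y$. An
open path through the channel of~$xy$ uses an arrow from the last site of~$x$ to
the first site of~$y$. The expected number of such arrows leaving an occupied
site is $\phi_r(x)$. Given the history up to one of them, the expected number of
exit arrows reachable from its head is at most $\phi_r(y)$, since later plain
arrows into the first site of~$y$ can only block paths. This proves the claim.

The block~$w'$ consists of at least $s/|w|-2$ copies of~$w$ and at most two
shorter words, so the lemma follows.
\end{proof}

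We need one fact about the one-sided contact process. If $\lambda<\lc$, the
expected number of infected sites, starting from one, decays exponentially in
time. This is a special case of~\cite[Theorem~1]{Swart}, which allows asymmetric
infection rates.

\begin{reptheorem}{thm:location}\THMlocation\end{reptheorem}
\begin{proof}
Suppose that $r<\lc\Delta(\Delta-1)$, and let $w$ consist of $s$ copies of the
letter~$\Delta$. Making the plain arrows selective only enlarges the occupied
set. It gives a one-sided contact process with infection rate $r/\Delta$ and
recovery rate $\Delta-1$. This process is subcritical, so the expected
occupation times of its sites have a finite sum. Hence $\phi_r(w)\to0$ as
$s\to\infty$, which gives the lower bound.

Now suppose that $\phi_r(w)<1$ for some~$w$. By Lemma~\ref{lem:decay}, the
expected occupation times in the infinite channel of $www\cdots$ have a finite
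sum. In this channel, a vacant site with an occupied predecessor becomes
occupied at rate at least $r/\Delta$, and an occupied site is vacated at rate at
most~$\Delta$. Coupling the transitions site by site, the occupied set contains
a one-sided contact process with these two rates. That process must die out, so
$r/\Delta^2\leq\lc$.
\end{proof}

\begin{corollary}\label{cor:split}
If $r\geq\rc(\Delta)$, then $\phi_r(w)\geq1$ for every word~$w$. If
$1<r<\rc(\Delta)$, then $\phi_r(w)<1$ for some word~$w$.
\end{corollary}
\begin{proof}
If $\phi_r(w)<1$, the same holds for slightly larger fitness by continuity, so
$r<\rc(\Delta)$. The second statement follows from monotonicity in~$r$.
\end{proof}

\section{At and above the threshold}\label{sec:above}

In this section, $G$ is any strongly connected digraph unless stated otherwise.
Define
\[
 q_t(S,v)=\Pr\nolimits_S(v\in Y_t\text{ or }Y_t=\emptyset).
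\]

\subsection{Hitting a lineage}

\begin{lemma}\label{lem:lineage}
Suppose that $K>0$ and that $q_K(S,v)\geq q$ for all $S\subseteq V$ and
$v\in V$. Then, for every initial set and every positive integer~$j$,
\[
 \Pr\big(Y_{jK}\notin\{\emptyset,V\}\big)\leq n\Big(1-\frac{r-1}{2r}\,q\Big)^j.
\]
\end{lemma}
\begin{proof}
Let $\alpha=(r-1)/2$ and $T=jK$, and fix a vertex~$v$. By a union bound, it
suffices to show that
\begin{equation}\label{eq:onevertex}
 \Pr(Y_T\neq\emptyset\text{ and }v\notin Y_T)\leq(1-q\alpha/r)^j.
\end{equation}

Mark every plain arrow, and mark each selective arrow independently with
probability~$1/2$. Go backwards in time from $(v,T)$, moving to the tail of each
marked arrow that points into the current vertex. This defines a
right-continuous path $(\beta_t)_{0\leq t\leq T}$ with $\beta_T=v$. It is an
open path, so $v\in Y_T$ if $\beta_t\in Y_t$ for some~$t$.

Condition on the vertices and jump times of~$\beta$. Its construction reveals
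only that the marked arrows into the current position of~$\beta$ are exactly the
arrows along which it jumps. These \emph{jump arrows} are selective
independently, each with probability $\alpha/(1+\alpha)$. The unmarked arrows
into the current position of~$\beta$, and all arrows into other vertices, are
still independent Poisson processes with their original rates.

Build a second system of arrows as follows. Delete the jump arrows, and add
independent \emph{dummy} marked arrows into the current position of~$\beta$ at
the original rates. Given~$\beta$, this system has the law of the unconditioned
one.

Consider a block of time $[iK,(i+1)K]$, and condition also on the history up to
its start. Suppose that $Y_{iK}\neq\emptyset$ and $\beta_{iK}\notin Y_{iK}$. Let
$Y'$ start from $Y_{iK}$ at time~$iK$ and follow the second system. Let $\sigma$
be the first time~$t$ in the block at which $\beta_t\in Y'_t$ or
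$Y'_t=\emptyset$. The conditioning fixes the vertex $\beta_{(i+1)K}$, so by
hypothesis $\sigma$ exists with probability at least~$q$. Before~$\sigma$, every
jump arrow and dummy arrow joins two residents, so $Y$ and~$Y'$ agree. There are
three possibilities at time~$\sigma$.
\begin{itemize}
\item The last mutant of~$Y'$ is replaced. It is not at the position of~$\beta$,
so the arrow responsible is not a dummy, and $Y_\sigma=\emptyset$.
\item The path~$\beta$ jumps onto a mutant. The kind of the jump arrow is
independent of~$Y'$. With probability $\alpha/(1+\alpha)\geq\alpha/r$ it is
selective, and then $\beta_\sigma\in Y_\sigma$.
\item An arrow of the second system points from a mutant into~$\beta_\sigma$.
All kinds of arrow have the same effect on~$Y'$ here, so this one is unmarked
with probability $\alpha/r$. It is then not a dummy, and
$\beta_\sigma\in Y_\sigma$.
\end{itemize}
Thus, in each block, $Y$ dies out or meets~$\beta$ with conditional probability
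at least $q\alpha/r$. This proves~\eqref{eq:onevertex}.
\end{proof}

\subsection{Finding a common time}

Lemma~\ref{lem:lineage} needs one time~$K$ that works for all $S$ and~$v$. A
bound on a time average is enough to provide it.

\begin{proposition}\label{prop:average}
Suppose that $A,\delta>0$ and that $\frac1A\int_0^Aq_t(S,v)\,dt\geq\delta$ for
all $S$ and~$v$. Then $\Tabs(G)=O(n^2A^2\delta^{-2}\log n)$, with a constant
depending only on~$r$.
\end{proposition}
\begin{proof}
Let $R=rn$ be the total rate of all arrows, and put $K=RA^2$. Fix $S$ and~$v$.
By the Markov property at time~$K$, the average of $q_{K+t}(S,v)$ over
$t\in[0,A]$ is at least~$\delta$. Choose $t\in[0,A]$ with
$q_{K+t}(S,v)\geq\delta$.

Let $c_i\in[0,1]$ be the probability that, after exactly $i$ arrows, $v$ is a
mutant or the mutants are extinct. Writing $\pi_\mu(i)=e^{-\mu}\mu^i/i!$, we
have $q_x(S,v)=\sum_i\pi_{Rx}(i)c_i$ for all~$x$. By the Cauchy--Schwarz
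inequality,
\[
 \delta^2\leq q_{K+t}(S,v)^2
 \leq q_K(S,v)\sum_i\frac{\pi_{R(K+t)}(i)^2}{\pi_{RK}(i)}
 =q_K(S,v)\,e^{Rt^2/K}\leq e\,q_K(S,v).
\]
Lemma~\ref{lem:lineage} therefore applies with $q=\delta^2/e$. It shows that the
expected continuous time to absorption is $O(K\delta^{-2}\log n)$. Now
use~\eqref{eq:clock}.
\end{proof}

\begin{reptheorem}{thm:hit}\THMhit\end{reptheorem}
\begin{proof}
The lower bound is immediate. Write $H=H(G)$, note that $H\geq1$, and fix $S$
and~$v$. By~\eqref{eq:clock} and Markov's inequality, with probability at
least~$1/2$ there is a time $t\leq2H/n$ at which $v\in Y_t$ or $Y_t=\emptyset$.
Plain arrows enter~$v$ at rate at most~$n$, so the condition then persists for
time $1/n$ with probability at least~$1/e$. Apply
Proposition~\ref{prop:average} with $A=3H/n$ and $\delta=1/(6eH)$.
\end{proof}

\subsection{Digraphs of bounded degree}

\begin{lemma}\label{lem:reach}
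Suppose that $r\geq\rc(\Delta)$ and that $G\in\DD$ has diameter~$D$. Let
$A=2(D+1)+2\ln(8r)$. For all vertices $u$ and~$v$,
\[
 \int_0^A\Pr\nolimits_{\{u\}}(v\in Y_t)\,dt\geq\frac1{4r}.
\]
\end{lemma}
\begin{proof}
Let $u=v_1,\dots,v_s=v$ be a shortest path, so that $s\leq D+1$, and let
$w_i=d^+(v_i)$. Regard as a reset every plain arrow into~$v_i$ that does not
come from~$v_{i-1}$. These arrows have total rate at most $\Delta-1$ when $i>1$,
and at most~$\Delta$ when $i=1$. Add independent resets to make the rates equal
to these bounds. We obtain the channel of~$w$, modified so that site~$1$ is
reset at rate~$\Delta$. Whenever its site~$s$ is occupied, $v$ is a mutant.

Let $h(t)$ be the expected number of exit arrows reached if site~$1$ is occupied
exactly during $[0,t]$. The function~$h$ is non-decreasing. Splitting paths
according to when they leave site~$1$ shows that $h(2t)\leq2h(t)$. If $\zeta$ is
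exponential with rate~$\Delta$, then Corollary~\ref{cor:split} gives
\[
 1\leq\phi_r(w)=E\big[h\big(\tfrac{\Delta}{\Delta-1}\zeta\big)\big]\leq2E[h(\zeta)].
\]
So the expected occupation time of site~$s$ in the modified channel is at least
$w_s/(2r)\geq1/(2r)$.

Wait for a reset at site~$1$, then for one at site~$2$, and so on. When this is
complete, no site is occupied. The time~$\Gamma$ that it takes is a sum of $s$
independent exponential variables with rates at least~$1$, so
$E[e^{\Gamma/2}]\leq2^s$. The expected occupation time after time~$A$ is
therefore at most
$E[\max(\Gamma-A,0)]\leq2\cdot2^se^{-A/2}\leq1/(4r)$.
\end{proof}

\begin{reptheorem}{thm:fast}\THMfast\end{reptheorem}
\begin{proof}
We have $q_t(\emptyset,v)=1$, and $q_t(S,v)\geq\Pr_{\{u\}}(v\in Y_t)$ for any
$u\in S$. By Lemma~\ref{lem:reach}, Proposition~\ref{prop:average} applies with
$A=O(D)$ and $\delta=1/(4rA)$. This gives the bound on $\Tabs(G)$.

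Call this bound~$T^*$. To achieve relative error~$\epsilon$, simulate
$O(n/\epsilon^2)$ independent runs, stop each after $\ceil{2nT^*/\epsilon}$
steps, and output the proportion that have fixed. Since $f_{G,r}\geq1/n$,
Markov's inequality shows that stopping changes the mean by at most
$\epsilon f_{G,r}/2$. By Chebyshev's inequality, the sampling error is at most
$\epsilon f_{G,r}/2$ with probability at least~$3/4$.
\end{proof}

\section{Below the threshold}\label{sec:below}

From now on, $1<r<\rc(\Delta)$ and all digraphs belong to~$\DD$. Using
Corollary~\ref{cor:split} and Lemma~\ref{lem:decay}, fix a periodic word
$w_1w_2\cdots$ and a constant $\gamma>0$ such that
\begin{equation}\label{eq:decay}
 \phi_r(w_{i+1}\dots w_{i+s})=O(e^{-\gamma s})\qquad\text{for all $i\geq0$ and $s\geq1$.}
\end{equation}

\subsection{Holding, carrying and flushing}

We use three ways of steering the process. Each is an event that depends only on
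the arrows, and each works for both types.

A vertex is \emph{held} during an interval if no arrow points into it. For an
interval of length~$t$, this has probability at least $e^{-r\Delta t}$.
Conditioned on being held, the vertex is frozen.

A \emph{carry} along a path $v_0\dots v_s$ lasts for $s$ units of time. In the
$i$'th unit, exactly one arrow points into $\{v_{i-1},v_i\}$, and it is a plain
arrow from $v_{i-1}$ to~$v_i$. A carry gives $v_s$ the initial type of~$v_0$,
and it provides an open path between them. It has probability at least~$\rho^s$,
where $\rho=e^{-2r\Delta}/\Delta$.

The third way is \emph{flushing}, described by the next lemma.

\begin{lemma}\label{lem:flush}
Let $U$ induce an acyclic subgraph in which every path has at most $s$ vertices.
There is a time~$\tau$, determined by the arrows into~$U$, with
$E[\tau]=O(s+\log|U|)$ and the following property. If all in-neighbours of~$U$
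outside~$U$ have the same type throughout $[0,t]$, and $t\geq\tau$, then all
of~$U$ has that type at time~$t$.
\end{lemma}
\begin{proof}
In topological order, let $\tau_v$ be the time of the first plain arrow into~$v$
after $\max\{\tau_u\mid u\in U,\ (u,v)\in E\}$, where an empty maximum is~$0$.
By induction, $v$ has the required type from time $\tau_v$ on. Put
$\tau=\max_v\tau_v$.

The waiting times at the vertices are independent exponential variables with
rates at least $1/\Delta$, and $\tau$ is the largest of their sums along a path
in~$U$. There are at most $|U|s\Delta^s$ paths, so
$E[e^{\tau/(2\Delta)}]\leq|U|s(2\Delta)^s$. Now apply Jensen's inequality.
\end{proof}

\subsection{Latches}

A \emph{fan-out tree} with $p$ outputs is a binary tree with $p$ leaves, $2p-1$
vertices and depth $\ceil{\log_2p}$, directed away from its root. Each leaf has
exactly one out-edge. A \emph{fan-in tree} with $p$ inputs is its reverse. Each
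leaf has one in-edge, and we always give the root exactly one out-edge.

A \emph{latch} of length~$\ell$ with $p\leq\ell$ outputs consists of the
following.
\begin{itemize}
\item A directed path $x_1\dots x_\ell$, called the \emph{line}, and an edge
from $x_\ell$ to a vertex~$z$, called the \emph{hub}.
\item A fan-out tree rooted at~$z$ with $(\Delta-1)\ell+p$ leaves. Each~$x_i$
receives edges from $\Delta-1$ of these leaves. The other $p$ leaves are the
outputs.
\item For each~$i$, a further $w_i-1$ edges from~$x_i$ to vertices outside the
latch. These are the \emph{spill edges}.
\end{itemize}
Exactly one edge enters the latch. It goes to~$x_1$ from an outside vertex
called the \emph{gate}. Thus $x_i$ has in-degree~$\Delta$ and out-degree~$w_i$.
If the whole latch has the type of its gate, then it keeps that type for as long
as the gate does.

\begin{lemma}\label{lem:latch}
A latch of length~$\ell$ has the following properties.
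\begin{enumerate}
\item[(a)] If it is entirely resident at time~$0$, then its hub becomes a mutant
by time~$t$ with probability $O(te^{-\gamma\ell})$, whatever the state of the
rest of the graph.
\item[(b)] There is an event of probability $e^{-O(\ell)}$, determined by the
arrows into the latch during an interval of length $O(\ell)$, with the following
effect. If the gate keeps one type during the interval, then the whole latch has
that type at the end.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The tree stays resident for as long as the hub does. The open path that
first makes the hub a mutant must therefore end by following an arrow from the
gate and then running along the whole line. The plain arrows from the tree reset
each~$x_i$ at rate $\Delta-1$, so this part of the path crosses a copy of the
channel of $w_1\dots w_\ell$. In expectation, at most $rt$ arrows leave the gate
by time~$t$. By~\eqref{eq:decay}, each is followed by such a crossing with
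probability $O(e^{-\gamma\ell})$.

(b) Carry the gate's type to the hub, omitting the condition on arrows into the
gate. Then hold the hub for time $O(\ell)$. The rest of the latch is acyclic,
and its only outside in-neighbours are the gate and the hub. By
Lemma~\ref{lem:flush} and Markov's inequality, it is flushed during the hold
with probability at least~$1/2$.
\end{proof}

When the event in~(b) occurs, we say that the latch is \emph{switched}.

\subsection{Corridors}

A \emph{corridor} is a path $y_1\dots y_k$ whose vertices all have in-degree and
out-degree~$1$, and in which the in-neighbour of~$y_1$ has out-degree~$1$. For
the analysis, we extend it beyond~$y_k$ by infinitely many fictitious vertices
with independent arrows.

The \emph{pulse} from $(y_i,t)$ is the set of vertices reachable from that point
by open paths within the extended corridor. Until it becomes empty, it is an
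interval whose front advances at rate~$r$ and whose back advances at rate~$1$.
Its size is thus a biased random walk started at~$1$. It survives forever with
probability $1-1/r$, and the probability that its lifetime is finite but greater
than~$x$ is $e^{-\Omega(x)}$. Let
\[
 \theta=(1-1/r)/3,\qquad\text{so that}\qquad 1/r<1-2\theta<1-\theta<1.
\]

\begin{lemma}\label{lem:runway}
Suppose that the vertex at distance~$j$ from the end of a corridor is a mutant
at time~$0$. With probability at least $1-1/r-o(1)$ as $j\to\infty$, the last
vertex is a mutant throughout $[(1-2\theta)j,(1-\theta)j]$.
\end{lemma}
\begin{proof}
It suffices that the pulse survives, that its front advances at least $j$ times
by time $(1-2\theta)j$, and that its back advances at most $j$ times by time
$(1-\theta)j$. By the law of large numbers, the probability that the pulse
survives but one of the other conditions fails is $o(1)$.
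\end{proof}

The next lemma says that a long corridor turns an occasional supply of mutants
into an uninterrupted one.

\begin{lemma}\label{lem:filter}
Let $y_1\dots y_k$ be a corridor, and suppose that the out-neighbour~$g$
of~$y_k$ has in-degree~$1$. Let $Z$ be a non-empty set of vertices, each with a
path of at most $s$ edges to~$y_1$, where $s\geq1$. Let $T\geq2k$. Except with
probability $O(T|Z|)\exp(-\Omega(k\rho^s/s))$, both of the following hold.
\begin{enumerate}
\item[(i)] A plain arrow enters~$g$ during $[k,2k]$.
\item[(ii)] Whenever a plain arrow enters~$g$ at a time $t\in[k,T]$, and some
vertex of~$Z$ has been a mutant throughout $[t-k,t)$, the vertex~$g$ is a mutant
at time~$t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Plain arrows enter~$g$ at rate~$1$, so (i) fails with probability~$e^{-k}$.
For~(ii), fix $t\geq k$ and $b\in Z$. We show that there is an open path from
$\{b\}\times[t-k,t)$ to $(y_k,t)$, except with probability
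$O(1)\exp(-\Omega(k\rho^s/s))$. Summing over~$b$ and integrating over~$t$ then
bounds the expected number of arrows that violate~(ii).

Let $I=[t-(1-\theta)k,\,t-(1-2\theta)k]$. From the start of~$I$, make the
following trials in succession. Attempt a carry from $b$ to~$y_1$ and, if it
occurs, watch the pulse that starts at its end until that pulse dies. A trial
\emph{succeeds} if the carry occurs and the pulse never dies. Given the earlier
trials, this has probability at least $(1-1/r)\rho^s$. A failed trial lasts for
at most $s$ plus a time with an exponential tail. Put $J=\lfloor ck/s\rfloor$
for a small enough constant~$c$. The first $J$ trials all fail with probability
$\exp(-\Omega(J\rho^s))$. By a Chernoff bound, the carries and finite pulses of
the first $J$ trials take total time more than $\theta k$ with probability
$e^{-\Omega(k)}$. Outside these events, a carry from~$b$ ends at $(y_1,x)$ for
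some $x\in I$, and an open path~$\pi$ continues from there in the extended
corridor until time~$t$.

Now trace two paths backwards from $(y_k,t)$. The \emph{fast} path follows every
arrow into its current vertex, and the \emph{slow} path follows only the plain
arrows. Both are open, and they move at rates $r$ and~$1$ respectively. Except
with probability $e^{-\Omega(k)}$, the fast path enters the corridor after the
end of~$I$, while the slow path is already beyond~$y_1$ at the start of~$I$. So
$\pi$ starts behind the slow path, and it is level with or ahead of the fast
path when the latter enters. The fast and slow paths coincide at time~$t$, and
two paths in a corridor cannot change order without meeting. Hence $\pi$ meets
one of them by time~$t$. Following $\pi$ up to the first meeting and then the
other path gives the required open path.
\end{proof}

\subsection{Exponential absorption time}

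\begin{reptheorem}{thm:slow}\THMslow\end{reptheorem}
\begin{proof}
Take a latch of length~$k$ with one output. The output feeds a corridor with
$2\ceil{3k/\theta}$ vertices, whose last vertex~$p$ is one of the two inputs of
a fan-in tree. The root of this tree feeds a corridor with $k$ vertices, which
is followed by a vertex~$g$. This vertex is the root of a fan-out tree with two
outputs. One output is the second input of the fan-in tree. The other output and
all the spill edges feed a further fan-in tree, whose root is the gate of the
latch. The resulting digraph is in~$\DD$ and has $n=\Theta(k)$ vertices.

With probability $\Omega(1)$, the initial mutant lies in the first corridor at a
distance $j\geq3k/\theta$ from~$p$. Move the origin of time to $(1-2\theta)j$.
By Lemma~\ref{lem:runway}, $p$ is a mutant throughout $[0,3k]$ with probability
at least $1-1/r-o(1)$.

Apply Lemma~\ref{lem:filter} to the second corridor, with $Z=\{p,g\}$, $s=O(1)$
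and $T=e^{ck}$. If $c>0$ is small enough, its conclusions hold with probability
$1-o(1)$. Using~$p$, they show that $g$ is a mutant throughout $[2k,3k]$. Using
$g$ itself, and induction over the plain arrows into~$g$, they then show that
$g$ stays a mutant until time~$T$. If also $c<\gamma$, then by
Lemma~\ref{lem:latch}(a) the hub stays resident until time~$T$ with probability
$1-o(1)$. So both types are present at time~$T$ with probability $\Omega(1)$,
and the theorem follows from~\eqref{eq:clock}.
\end{proof}

\subsection{The graph for an instance of Set Cover}

We reduce from the following problem, which is NP-hard for every fixed positive
integer~$B$~\cite{BGLR}. Given sets $S_1,\dots,S_m$ with union~$[m]$ and an
integer $\kappa\in[m]$, distinguish the case in which some $\kappa$ of the sets
cover~$[m]$ from the case in which every cover has more than $B\kappa$ sets. We
have taken the numbers of sets and elements to be equal, which can be arranged
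by duplicating either. For the same reason we may assume that $m$ is as large as
we wish, and $o(1)$ refers to $m\to\infty$. We may also assume that no set is
empty.

The construction has parameters
\[
 L=m^3,\quad M=\ceil{C_1\kappa L},\quad k=m^{C_2},\quad
 \ell=\ceil{C_3\ln m},\quad W=m^{C_4},\quad N=m^{C_5}.
\]
The constants are positive integers, each sufficiently large in terms of $r$,
$\Delta$ and the preceding ones. Only $C_5$ also depends on~$\epsilon$, and none
depends on~$B$. The graph~$G$, sketched in Figure~\ref{fig:G}, has the following
parts.
\begin{itemize}
\item The \emph{timer} is a latch of length~$M$ with $m+1$ outputs, gate~$a_0$
and hub~$z_0$.
\item The \emph{runway} is a corridor with $N$ vertices, fed by an output of the
timer. Its last vertex is~$p$.
\item For each $e\in[m]$ there is an \emph{element latch} of length~$\ell$ with
one output and gate~$a_e$.
\item The \emph{collector} is a fan-in tree whose $m+1$ inputs are $p$ and the
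outputs of the element latches.
\item The \emph{filter} is a corridor with $k$ vertices, fed by the root of the
collector and followed by a vertex~$g$.
\item The \emph{supply tree} is a fan-out tree rooted at~$g$ with $mL+1$
outputs.
\item For each $j\in[m]$ there is a directed path~$P_j$ with $L$ vertices,
ending at a vertex~$u_j$. Each vertex of~$P_j$ receives an edge from its own
output of the supply tree. The first vertex also receives an edge from its own
output of the timer.
\item Each~$u_j$ is the root of a fan-out tree with one output for each
$e\in S_j$. Each~$a_e$ is the root of a fan-in tree whose inputs are the outputs
corresponding to~$e$. These trees, without the vertices~$u_j$, form the
\emph{wiring}.
\item The \emph{drain} is a fan-in tree rooted at~$a_0$. It is fed by the spill
edges of all the latches and by the remaining output of the supply tree.
\end{itemize}
Every vertex is reachable from~$z_0$ and has a path to the drain, and hence back
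to~$z_0$. Outside the lines of the latches, all in- and out-degrees are at
most~$2$. So $G\in\DD$. The graph can be built in polynomial time, and it has
$O(k)$ vertices outside the runway.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,
  box/.style={draw,rounded corners,minimum height=7mm,font=\small}]
\node[box] (timer) at (0,0) {timer};
\node[box] (paths) at (3.2,0) {paths $P_j$};
\node[box] (wire) at (6.4,0) {wiring};
\node[box] (elts) at (9.8,0) {element latches};
\node[box] (coll) at (9.8,-1.8) {collector};
\node[box] (filt) at (6.4,-1.8) {filter};
\node[box] (supp) at (3.2,-1.8) {supply tree};
\node[box] (drain) at (0,-1.8) {drain};
\node[box] (run) at (6.4,1.4) {runway};
\draw[->] (timer)--(paths); \draw[->] (paths)--(wire);
\draw[->] (wire)--(elts);   \draw[->] (elts)--(coll);
\draw[->] (coll)--(filt);   \draw[->] (filt)--(supp);
\draw[->] (supp)--(paths);  \draw[->] (supp)--(drain);
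\draw[->] (drain)--(timer); \draw[->] (timer)|-(run);
\draw[->] (run)--(12,1.4)|-(coll);
\end{tikzpicture}
\caption{The parts of $G$. The spill edges, which run from the latches to the
drain, are not shown.}\label{fig:G}
\end{figure}

\subsection{Bounding the fixation probability}

\begin{lemma}\label{lem:yes}
If some $\kappa$ of the sets cover~$[m]$, then $f_{G,r}\leq n^{-1+\epsilon}$.
\end{lemma}
\begin{proof}
Let $J$ index such a cover, and suppose that the initial mutant is on the
runway. We first study the process with $z_0$ frozen as a resident. The timer's
tree then stays resident. By Lemma~\ref{lem:flush}, the runway becomes
permanently resident in expected time $O(N)$. From any later state, the
following five stages lead to extinction.

\emph{Stage 1.} For all $j\in J$ simultaneously, carry a resident from the
timer's output along~$P_j$ to~$u_j$. These paths are disjoint, so this has
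probability at least $\rho^{\kappa L}$.

\emph{Stage 2.} Hold the vertices $u_j$ with $j\in J$. For each element~$e$ in
turn, carry a resident from one of them to~$a_e$, and hold~$a_e$ from then on.
This takes time $O(m\log m)$ and at most $2m$ vertices are held, so it has
probability $e^{-O(m^2\log m)}$.

\emph{Stage 3.} Continue to hold the gates $a_1,\dots,a_m$, and switch all the
element latches. By Lemma~\ref{lem:latch}(b), this has probability
$e^{-O(m\ell)}$. These latches are now entirely resident, and we stop holding.

\emph{Stage 4.} Let $U$ consist of all vertices except the hubs and the vertices
of the timer, the drain and the runway. The set~$U$ is acyclic. Its outside
in-neighbours are $p$, outputs of the timer, and the hubs of the element
latches. By Lemma~\ref{lem:flush}, its flushing time is $O(k)$ with probability
at least~$3/4$. By Lemma~\ref{lem:latch}(a), the probability that some hub
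becomes a mutant in that time is $O(mke^{-\gamma\ell})$, which is $o(1)$ by the
choice of~$C_3$. So, with probability at least~$1/2$, we reach a state in which
all mutants lie in the drain or on the timer's line. Since $z_0$ is frozen, they
cannot leave these two parts.

\emph{Stage 5.} Require that no arrow leaves~$a_0$ during the next $L$ units of
time. This has probability $e^{-rL}$. Split this period into $m^2$ intervals of
length~$m$. With conditional probability $1-o(1)$, each of the $O(M)$ vertices
of the drain and the timer's line receives a plain arrow in every interval. An
open path that stays in these two parts for the whole period must then follow at
least $m^2$ arrows. It cannot pass from the drain to the line, and it can follow
only $O(\log m)$ arrows in the drain. So it must start on the line and follow at
least $m$ arrows along it. By~\eqref{eq:decay}, such a path exists with
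probability $O(Me^{-\gamma m})=o(1)$. If there is none, the mutants are extinct.

For large~$m$, the five stages take time $O(k)$ and all succeed with probability
at least $e^{-C_0\kappa L}$, where $C_0=\ln(1/\rho)+r+1$. By repeating them, we
see that the expected extinction time of the frozen process is
$O(N+ke^{C_0\kappa L})$. By Markov's inequality, it is extinct at time
$t_0=e^{(C_0+1)\kappa L}$ except with probability $O(e^{-m})$.

The original process agrees with the frozen one until $z_0$ becomes a mutant. By
Lemma~\ref{lem:latch}(a), this happens by time~$t_0$ with probability
$O(t_0e^{-\gamma M})$, which is $O(e^{-m})$ when $C_1\geq(C_0+2)/\gamma$.
Allowing for initial mutants outside the runway, we get
$f_{G,r}=O(k/n+e^{-m})$. This is at most $n^{-1+\epsilon}$ when
$C_5\geq(C_2+1)/\epsilon$ and $m$ is large.
\end{proof}

For the other case, we first show that the mutants persist at~$g$ for a long
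time, and then that this time is enough for fixation. Let $T=2^{B\kappa L/4}$.
For large~$m$, we have $T\leq e^{m^5/2}$.

\begin{lemma}\label{lem:persist}
Suppose that every cover has more than $B\kappa$ sets. From any initial state,
the following implication holds with probability $1-o(1)$: if $p$ is a mutant
throughout $[0,5W]$, then $g$ is a mutant throughout $[W,T]$.
\end{lemma}
\begin{proof}
Consider the windows $I_i=[iW,(i+1)W]$ for $1\leq i\leq T/W$. We identify three
events, each of probability $1-o(1)$.

\emph{The filter works.} Apply Lemma~\ref{lem:filter} to the filter, taking $Z$
to be the set of inputs of the collector. Here $s=O(\log m)$, with a constant
independent of~$C_2$. If $C_2$ is large, the failure probability is
$O(Tme^{-m^5})=o(1)$.

\emph{The latches respond.} Fix an element~$e$, and consider the vertices of the
wiring that lie on paths within the wiring to~$a_e$. Their outside in-neighbours
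are the vertices $u_j$ with $e\in S_j$. By Lemmas \ref{lem:flush}
and~\ref{lem:latch}(b), in an interval of length $O(\log m)$ the arrows flush
these vertices and then switch the latch of~$e$ with probability $m^{-O(1)}$.
Disjoint intervals are independent. So, if $C_4$ is large, this happens
somewhere in a given window except with probability $e^{-m^5}$. The same is true
of flushing the supply tree below~$g$. Our second event is that all of these
things happen in every window.

\emph{Few paths leak.} The \emph{ancestral line} of $(v,t)$ is the open path
obtained by following plain arrows backwards from $(v,t)$. Say that $P_j$
\emph{leaks} in~$I_i$ if, for some $t\in I_i$, the ancestral line of $(u_j,t)$
either stays on~$P_j$ back to time $(i-1)W$ or first leaves $P_j$ for the
timer's output. If $P_j$ does not leak in~$I_i$, and the supply tree is entirely
mutant throughout $[(i-1)W,t]$ for some $t\in I_i$, then $u_j$ is a mutant at
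time~$t$.

While an ancestral line is on~$P_j$, it steps to the supply tree at rate~$1$ and
steps towards the timer at rate~$1$. A given time~$t$ therefore causes a leak
with probability at most $2^{-L}+e^{-W}\leq2^{1-L}$. The same bound holds given
that a plain arrow enters~$u_j$ at time~$t$. It suffices to check $t=iW$ and the
times of these arrows, of which there are $2W$ in expectation. So $P_j$ leaks
in~$I_i$ with probability at most $(2W+1)2^{1-L}$. Leaking depends only on the
arrows into~$P_j$, so different paths leak independently. The probability that
more than $B\kappa$ paths leak during three given consecutive windows is thus at
most
\[
 \big(3m(2W+1)2^{1-L}\big)^{B\kappa+1}\leq2^{-B\kappa L/2}=T^{-2}.
\]
Our third event is that this happens for no three consecutive windows.

Assume that all three events occur and that $p$ is a mutant throughout $[0,5W]$.
Since the filter works and $2k\leq W$, the vertex~$g$ is a mutant throughout
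$[W,5W]$. Suppose for a contradiction that it next becomes a resident at a time
$t\leq T$. Then $t\in I_i$ for some $i\geq5$. The supply tree was flushed
in~$I_1$, so it is entirely mutant throughout $[2W,t)$.

The sets whose paths leak in $I_{i-2}$, $I_{i-1}$ or~$I_i$ do not form a cover.
Let $e$ be an element that they miss. Every $u_j$ with $e\in S_j$ is a mutant
throughout $[(i-2)W,t)$. The latch of~$e$ responds in~$I_{i-2}$, so it is
entirely mutant throughout $[(i-1)W,t)$, and this interval contains $[t-k,t)$.
The output of this latch belongs to~$Z$. By Lemma~\ref{lem:filter}(ii), $g$ is a
mutant at time~$t$, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:fix}
There is a constant~$C$, depending only on $r$ and~$\Delta$, with the following
property for large~$m$. If $g$ is frozen as a mutant, then from any state the
expected time until all vertices are mutants is at most $e^{C\kappa L}$.
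\end{lemma}
\begin{proof}
Carry a mutant from $g$ to~$a_0$, along a path of length $O(\log m)$. Then
hold~$a_0$ while the following happen in order:
\begin{enumerate}
\item the timer is switched;
\item the supply tree below~$g$, the paths~$P_j$ and the wiring are flushed;
\item all the element latches are switched;
\item the drain, apart from~$a_0$, is flushed.
\end{enumerate}
At each stage, the outside in-neighbours of the part concerned are already
mutants and remain so. By Lemmas \ref{lem:flush} and~\ref{lem:latch}(b), the
stages take times $O(M)$, $O(L)$, $O(\ell)$ and $O(\log m)$. Including the hold,
the whole attempt takes time $O(M)$ and succeeds with probability $e^{-O(M)}$.

After a successful attempt, all vertices outside the runway, the collector and
the filter are mutants. They remain so, because the only edge leaving those
three parts goes to the frozen vertex~$g$. The three parts form an acyclic set,
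which is flushed in expected time $O(N)$. The total expected time is
$e^{O(M)}+O(N)$. Since $C_1$ depends only on $r$ and~$\Delta$, the lemma
follows.
\end{proof}

We can now prove the last theorem.

\begin{reptheorem}{thm:hard}\THMhard\end{reptheorem}
\begin{proof}
Choose $B$ with $2^{B/4}\geq e^{C+1}$, where $C$ is the constant of
Lemma~\ref{lem:fix}. If there is a cover of size~$\kappa$, then
$f_{G,r}\leq n^{-1+\epsilon}$ by Lemma~\ref{lem:yes}.

Suppose instead that every cover has more than $B\kappa$ sets. Since $C_5>C_4$,
with probability $1-o(1)$ the initial mutant is on the runway at a distance
$j\geq5W/\theta$ from~$p$. Move the origin of time to $(1-2\theta)j$. By Lemmas
\ref{lem:runway} and~\ref{lem:persist}, $g$ is a mutant throughout $[W,T]$ with
probability at least $1-1/r-o(1)$. On this event, the process agrees until
time~$T$ with the process in which $g$ is frozen from time~$W$. By
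Lemma~\ref{lem:fix} and Markov's inequality, the probability that $g$ is a
mutant at time~$W$ but the frozen process has not fixed by time~$T$ is at most
$e^{C\kappa L}/(T-W)=o(1)$. Hence $f_{G,r}\geq1-1/r-o(1)$, which completes the
reduction.

An FPRAS would distinguish the two cases with bounded error. This would give
$\mathrm{NP}\subseteq\mathrm{BPP}$, and hence $\mathrm{NP}=\mathrm{RP}$.
\end{proof}

\end{document}
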